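\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\bC{\mathbb C}\def\bD{\mathbb D}\def\bP{\mathbb P}\def\bE{\mathbb E}
\def\cA{\mathcal A}\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cG{\mathcal G}
\def\cH{\mathcal H}\def\cS{\mathcal S}\def\cU{\mathcal U}
\def\eps{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\title{Eigenvalue distributions of large auto-covariance matrices\\ beyond independent entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the eigenvalues of the non-symmetrized lag-$k$ auto-covariance matrix of a time series whose dimension is proportional to its length. We prove that Girko's Hermitization is valid for two large classes of series, assuming only a moment of some positive order for the norm and a weak small ball bound. The first class consists of i.i.d.\ vectors, at any lag; their coordinates may be dependent, discrete, sparse or of infinite variance. The second consists of series with arbitrary, possibly nonlinear and nonstationary, dependence on their past, at a fixed lag. For the first class the eigenvalue distribution is asymptotically deterministic and rotation invariant, and the Gaussian limit holds as soon as quadratic forms concentrate, with no rate. The main tool is an interpolation argument in the spectral parameter. It shows, for an arbitrary law, that a new observation has a substantial chance of not being almost orthogonal to the approximate eigenvectors.
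\end{abstract}

\section{Introduction}

The eigenvalues of a non-normal matrix can move a long way under a perturbation that is tiny in norm or in rank. Their limiting distribution therefore cannot be read from moments. Girko's Hermitization \cite{Gir} replaces the eigenvalues of a matrix $Y$ by the singular values of the shifts $Y-\zeta$. One must then show that the small singular values contribute little to $\log|\det(Y-\zeta)|$. For matrices with i.i.d.\ entries this was done by Bai \cite{Bai} under smoothness and moment assumptions, and by Tao and Vu \cite{TV} under a second moment; see the survey \cite{BC}.

The method has since reached heavy-tailed matrices \cite{BCC}, some matrices with dependent entries \cite{Ada}, and sparse matrices \cite{SSS1,SSS2}. Very recently, following \cite{CGH}, it has reached arbitrary polynomials in matrices whose entries are independent and have bounded densities \cite{Han1,CKMYZ,Han2}.

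This paper concerns a model from time series analysis. Let $x_1,\ldots,x_n$ be random vectors in $\bC^N$, whose joint law may depend on $n$, and let
\begin{equation}\label{Y}
Y=\sum_{t=1}^{n-k}x_{t+k}x_t^*
\end{equation}
be their lag-$k$ auto-covariance matrix, $k\ge1$. The normalization is included in the vectors, so that in the classical case their coordinates have variance $1/n$. We work in the regime
\begin{equation}\label{regime}
N/n\to\gamma_0\in(0,\infty),\qquad k/n\to\gamma_1\in[0,1).
\end{equation}

Three papers are closest to ours. Bose and Hachem \cite{BH1} found an explicit limit $\mu^{(\gamma_0)}$ for the lag-one matrix with indices taken modulo $n$, and used it to test for white noise. Their coordinates are i.i.d., have four moments, and are not supported on a line through the origin, which excludes real data. Under the same assumptions Yao and Yuan \cite{YY} treated the matrix \eqref{Y} itself, for $k=o(n/\log n)$ and for $k\ge n/2$. Bose and Hachem \cite{BH2} then handled the modulo-$n$ matrix of a complex Gaussian stationary process, and wrote that similar results should hold for non-Gaussian series. All three rest on a polynomial lower bound for the least singular value, whose proof uses either independent coordinates or Gaussianity.

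The Hermitian theory needs much less. For example, the Marchenko--Pastur law holds for isotropic i.i.d.\ vectors whenever their quadratic forms concentrate in probability \cite{Yas}. We show that the eigenvalues of $Y$ can be treated in comparable generality.
\begin{itemize}
\item Hermitization is valid for i.i.d.\ vectors, for every $\gamma_1$, if $\|x_t\|$ has a bounded moment of some positive order and projections of $x_t$ of proportional rank are not extremely concentrated (Theorems \ref{main} and \ref{herm}). The eigenvalue distribution is then asymptotically deterministic and rotation invariant (Theorem \ref{rot}).
\item For a fixed lag it is valid for every series whose conditional laws given the past satisfy a polynomial small ball bound (same theorems \ref{main} and \ref{herm}). No linearity, stationarity, mixing or density is required.
\item The Gaussian limit holds for isotropic i.i.d.\ vectors under the condition on quadratic forms just mentioned (Theorem \ref{univ}). This contains the limit theorems of \cite{YY}, and covers real data and the missing range of lags.
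\item For circularly symmetric i.i.d.\ vectors and a fixed lag, the small ball condition can be dropped entirely, for most sample sizes (Theorem \ref{most}).
\end{itemize}

We do not estimate a least singular value at a fixed point. Instead we choose $z$ at random, add the terms of \eqref{Y} one at a time, and follow a regularized log-determinant of $I-zY$. Tracking small singular values along an exposure process is an idea we take from Sah, Sahasrabudhe and Sawhney \cite{SSS1,SSS2}, who used it for sparse i.i.d.\ matrices. Here the expected log-determinant stays between $0$ and $Cn$, and two estimates control its steps. First, when there are many very small singular values, a new term is likely to raise it by a large amount. This rests on Lemma \ref{visible}, which holds for every law and is proved by interpolation in $z$. Second, a new term lowers it only slightly on average. For i.i.d.\ vectors this follows from a telescoping sum over auxiliary copies of the observation. Large increases, and hence very small singular values, must therefore be rare.

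Section \ref{prelim} contains deterministic preliminaries. Section \ref{small} proves the estimate on small singular values, and Section \ref{lsd} derives the limit theorems. Elementary lemmas are in the appendices. We use the following notation.
\begin{itemize}
\item The singular values of a matrix $A$ are $s_1(A)\ge s_2(A)\ge\cdots$. The empirical distributions of its singular values and eigenvalues are $\nu_A$ and $\mu_A$.
\item $P_V$ is the orthogonal projection on a subspace $V$, and $e_1,\ldots,e_N$ is the standard basis.
\item $\bD$ is the unit disc, and $|E|$ is the area of $E\subseteq\bD$ divided by that of $\bD$.
\item $\log^\pm t=\max(\pm\log t,0)$.
\item A subspace $V$ is \emph{$T$-null} for a matrix $B$ if $\|By\|\le e^{-T}\|y\|$ for all $y\in V$.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Logarithmic potential}

For $\eta\ge0$ and $\zeta\in\bC$ put
\[
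U_\eta(\zeta)=\frac1{2N}\log\det\big((Y-\zeta)(Y-\zeta)^*+\eta^2I\big)=\frac12\int\log(s^2+\eta^2)\,d\nu_{Y-\zeta}(s).
\]
Then $U_\eta\ge U_0$, and $\mu_Y=(2\pi)^{-1}\nabla^2U_0$ in the sense of distributions \cite{BC}. For $\eta>0$ the function $U_\eta$ can be studied by Hermitian methods. Our task is to bound $U_\eta-U_0$. To measure large singular values we use
\[
H(A)=\sum_i\log\big(1+e\,s_i(A)\big),
\]
which is subadditive by Lemma \ref{classical}. For $0<p\le1$ we have $H(A)\le C_p\sum_is_i(A)^p$.

\subsection{Rank-one updates}

\begin{lemma}\label{update}
Let $B,\Theta\in\bC^{N\times N}$ with $\Theta$ positive definite, and let $u,v\in\bC^N$, $v\ne0$. Put $R=(BB^*+\Theta)^{-1}$,
\[
\alpha=u^*Ru,\qquad\beta=v^*(I-B^*RB)v,\qquad\sigma=v^*B^*Ru,
\]
and $\Delta=\det\big((B+uv^*)(B+uv^*)^*+\Theta\big)/\det(BB^*+\Theta)$. Then the following hold.
\begin{enumerate}
\item[(a)] $\Delta=|1+\sigma|^2+\alpha\beta$, $\ 0<\beta\le\|v\|^2$, and $|\sigma|^2+\alpha\beta\le\alpha\|v\|^2$.
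\item[(b)] For unit vectors $f$ and $y$,
\[
\alpha\ge\frac{|f^*u|^2}{\|B^*f\|^2+f^*\Theta f},\qquad\beta\ge\frac{|v^*y|^2}{1+(By)^*\Theta^{-1}By}.
\]
\item[(c)] $\dfrac{\beta}{5\|v\|^2}(1+\alpha\|v\|^2)\le\Delta\le2(1+\alpha\|v\|^2)$.
\item[(d)] Let $\beta'$ be defined as $\beta$, with $\Theta+uu^*$ in place of $\Theta$. Then $\beta'\ge\beta$ and $1/\Delta\le4(1+4\|v\|^2)\beta'/\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two matrices in $\Delta$ differ by $u(Bv)^*+(Bv)u^*+\|v\|^2uu^*$. With $\gamma=(Bv)^*R(Bv)=\|v\|^2-\beta$, Sylvester's identity gives
\[
\Delta=(1+\|v\|^2\alpha+\sigma)(1+\bar\sigma)-\alpha(\|v\|^2\bar\sigma+\gamma)=|1+\sigma|^2+\alpha\beta.
\]
The rest of (a), and (b), follow from the Cauchy--Schwarz inequality and the identity $I-B^*RB=(I+B^*\Theta^{-1}B)^{-1}$.

The upper bound in (c) follows from (a). If $\alpha\|v\|^2\le1/4$, then $|\sigma|\le1/2$ and $\Delta\ge1/4$. Otherwise $1+\alpha\|v\|^2\le5\alpha\|v\|^2$ and $\Delta\ge\alpha\beta$. This gives the lower bound.

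For (d), the Sherman--Morrison formula gives $\beta'=\beta+|\sigma|^2/(1+\alpha)$. If $|\sigma|\le1/2$, then $\Delta\ge1/4$. Otherwise $1/\alpha\le4\|v\|^2$ and $4(1+\alpha)\beta'\ge1$, so that $1/\Delta\le1/(\alpha\beta)\le4(1+1/\alpha)\beta'/\beta$.
\end{proof}

\subsection{Counting approximate null vectors}

Eigenvectors for distinct eigenvalues are independent, so there cannot be many of them. We need an approximate version of this fact that does not involve the operator norm.

\begin{lemma}\label{count}
Let $A\in\bC^{N\times N}$, $T\ge1$, $z_1,\ldots,z_J\in\bD$, and let $V_1,\ldots,V_J$ be subspaces of $\bC^N$. For $\mathbf y=(y_l)\in\prod_lV_l$ put
\[
\tilde y_j=\sum_l(z_l/e)^jy_l,\qquad\|\mathbf y\|_*=\max_{0\le j<T}\|\tilde y_j\|.
\]
Suppose that for all such $\mathbf y$,
\begin{equation}\label{indep}
3\sum_l\big(\|(I-z_lA)y_l\|+e^{-T}\|y_l\|\big)\le e^{-T/20}\|\mathbf y\|_*.
\end{equation}
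Then $\sum_l\dim V_l\le40H(A)$.
\end{lemma}

\begin{proof}
Let $D=\lceil T\rceil$. Define $S$ on $(\bC^N)^D$ by $(S\xi)_j=\xi_j-eA\xi_{j+1}$ for $0\le j<D$, where $\xi_D=0$. We have $\det S=1$, so
\[
\sum_i\log^-s_i(S)=\sum_i\log^+s_i(S)\le DH(A)\le2TH(A).
\]
By \eqref{indep} the map $\mathbf y\mapsto\tilde y=(\tilde y_j)_{0\le j<D}$ is injective. Moreover $(S\tilde y)_j=\sum_l(z_l/e)^j(I-z_lA)y_l$ for $j<D-1$, and the last block has norm at most $e^{1-T}\sum_l\|y_l\|$. Hence $\|S\tilde y\|\le e^{-T/20}\|\tilde y\|$. So $S$ has at least $\sum_l\dim V_l$ singular values not exceeding $e^{-T/20}$.
\end{proof}

\section{Small singular value estimation}\label{small}

Let $(x_t)$ be adapted to a filtration $(\cF_t)$; for i.i.d.\ vectors we take the natural filtration. Define the small ball probability
\[
\cS(d,r)=\max_t\ \operatorname*{ess\,sup}\ \sup_{P,y}\ \bP\big(\|P(x_t-y)\|\le r\mid\cF_{t-1}\big),
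\]
where $y\in\bC^N$ and $P$ ranges over the orthogonal projections of rank at least $d$. We use the following conditions, in which $\theta\in(0,1]$ and $C_0\ge1$ are constants.
\begin{enumerate}
\item[(C1)] $\bE\|x_t\|^{2\theta}\le C_0$ for all $t$ and $n$.
\item[(C2)] $\displaystyle\lim_{\delta\downarrow0}\limsup_{n\to\infty}\cS\big(\delta n,\exp(-\delta^{-1/2})\big)=0$.
\item[(C3)] $\cS\big(d,(d/(C_0n))^{C_0}\big)\le(d+1)^{-1/C_0}$ for all integers $1\le d\le N$.
\end{enumerate}
Condition (C2) involves no rate in $n$ and says nothing about projections of rank $o(n)$. It is implied by (C3). Examples are given in Section \ref{examples}.

\begin{theorem}\label{main}
Assume \eqref{regime}, (C1), and one of the following:
\begin{enumerate}
\item[(I)] the vectors $x_1,\ldots,x_n$ are i.i.d.\ and (C2) holds;
\item[(II)] the lag $k$ is fixed and (C3) holds.
\end{enumerate}
Then for every $\rho>0$,
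\[
\lim_{\eta\downarrow0}\limsup_{n\to\infty}\ \bE\int_{|\zeta|\le\rho}\big(U_\eta(\zeta)-U_0(\zeta)\big)\,d^2\zeta=0.
\]
\end{theorem}

\begin{theorem}\label{most}
Assume \eqref{regime}, (C1), and
\begin{enumerate}
\item[(III)] the lag $k$ is fixed, $x_1,\ldots,x_{2n}$ are i.i.d., and $e^{i\vartheta}x_1$ has the law of $x_1$ for all real $\vartheta$.
\end{enumerate}
Let $U^{[n']}_\eta$ be the function $U_\eta$ for the matrix built from $x_1,\ldots,x_{n'}$. Then for every $\rho>0$,
\[
\lim_{\eta\downarrow0}\limsup_{n\to\infty}\ \frac1n\sum_{n'=n+1}^{2n}\bE\int_{|\zeta|\le\rho}\big(U^{[n']}_\eta(\zeta)-U^{[n']}_0(\zeta)\big)\,d^2\zeta=0.
\]
\end{theorem}

\begin{remark}
Condition (C1) alone is not enough. For $N=n$, $k=1$ and $x_t=e_t$, the matrix $Y$ is a nilpotent Jordan block and the conclusion fails. We do not know whether (C2) can be removed in case (I), or whether $k$ may grow with $n$ in case (II). The proofs give no rate of convergence and no polynomial bound on the least singular value.
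\end{remark}

\noindent\underline{Outline of the proofs.}\quad Section \ref{s-vis} shows that a new observation has a component along any large enough approximate null space. Section \ref{s-gain} deduces that small singular values make the log-determinant increase. Section \ref{s-loss} bounds its decreases. Section \ref{s-scales} combines these estimates at the levels $e^{-T}$, for dyadic $T$ between a large constant and a small multiple of $n$. Section \ref{s-end} concludes.

\medskip
Throughout, $n$ is large. Constants may depend on $\gamma_0,\gamma_1,\theta,C_0$, and in cases (II) and (III) on $k$. In the i.i.d.\ cases $\pi$ denotes the law of $x_1$.

\medskip\noindent\emph{The exposure process.} Write $Y=\sum_{j=1}^Mu_jv_j^*$, where the pairs $(u_j,v_j)$ are the pairs $(x_{t+k},x_t)$ in a suitable order. Here $M=n-k$, or $M=n'-k$ in case (III), where all estimates are uniform in $n'$. In cases (II) and (III) we order by time and put $\ell=k$. In case (I) we list the residue classes of $t$ modulo $k$ one after another, each in time order, and put $\ell=1$. Let $z$ be uniform on $\bD$ and independent of everything else. Set
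\[
Y_m=\sum_{j\le m}u_jv_j^*,\qquad B_m=I-zY_m.
\]
Let $\cH_m$ be generated by $z$, by the auxiliary columns introduced below, and by
\[
u_1,\ldots,u_m,\qquad v_1,\ldots,v_{m+\ell}.
\]
In case (II) we also include $\cF_{m+k}$. The orderings have the following property. Given $\cH_m$, each of $u_{m+1}$ and $v_{m+\ell+1}$ has law $\pi$ in the i.i.d.\ cases, and has the conditional law of $x_{m+k+1}$ given $\cF_{m+k}$ in case (II).

Put $\Lambda=n^{-1}\sum_j(\|u_j\|\|v_j\|)^\theta$. By (C1) and Lemma \ref{classical},
\begin{equation}\label{large}
\bE\Lambda\le C,\qquad\sum_is_i(Y_m)^\theta\le n\Lambda,\qquad s_d(Y_m)\le(n\Lambda/d)^{1/\theta}.
\end{equation}
For $1\le T\le\infty$ let $r_m(T)$ be the number of singular values of $B_m$ not exceeding $e^{-T}$, and let
\[
\varphi(m,T)=\tfrac12\log\det(B_mB_m^*+e^{-2T}I),\qquad\Phi(m,T)=\frac1n\bE\varphi(m,T).
\]
We have
\begin{equation}\label{apriori}
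\bE\Big(\sum_i|\log s_i(B_m)|\Big)^2\le Cn^2,\qquad\bE\varphi(m,T)^2\le Cn^2,\qquad0\le\Phi(m,T)\le C.
\end{equation}
Indeed, $\sum_i\log^+s_i(B_m)\le H(Y_m)\le\sum_j\log(1+e\|u_j\|\|v_j\|)$, which has $L^2$ norm at most $Cn$. The $L^2$ norm of $\log^-|1-z\lambda|$ is bounded uniformly in $\lambda\in\bC$, so that of $\log^-|\det B_m|$ is at most $Cn$. This gives the upper bounds. Finally $\log|\det B_m|$ is subharmonic in $z$ and vanishes at $z=0$, so $\Phi\ge0$. The same argument gives
\begin{equation}\label{L2}
\bE\int_{|\zeta|\le\rho}U_\eta(\zeta)^2\,d^2\zeta\le C_\rho\qquad(0\le\eta\le1).
\end{equation}

To prove Theorem \ref{main} it suffices to show
\begin{equation}\label{goal}
\lim_{T\to\infty}\limsup_{n\to\infty}\big[\Phi(M,T)-\Phi(M,\infty)\big]=0.
\end{equation}
To see this, fix $0<r<1$. By \eqref{L2} the disc $|\zeta|\le r$ contributes at most $Cr$ to the integral. For $r<|\zeta|\le\rho$ we have $Y-\zeta=-\zeta(I-zY/r)$ with $z=r/\zeta\in\bD$. We then apply \eqref{goal} to the vectors $x_t/\sqrt r$, which again satisfy the hypotheses, with $e^{-T}=\eta/r$. In the same way, Theorem \ref{most} follows from \eqref{goal} with the bracket averaged over $M$.

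\medskip\noindent\emph{Auxiliary columns.} We also use
\[
\tilde\varphi(m,T)=\tfrac12\log\det(B_mB_m^*+\Theta),\qquad\Theta=e^{-2T}I+\sum_{j=1}^aw_jw_j^*.
\]
There are three choices for the columns $w_j$.
\begin{itemize}
\item \emph{No columns:} $a=0$.
\item \emph{Fixed columns:} $a$ is deterministic and $w_j=e_j$.
\item \emph{Random columns} (i.i.d.\ cases): $a$ is uniform on $\{a_0,\ldots,2a_0-1\}$ and $w_j=-zx'_j$. The $x'_j$ have law $\pi$, and $a,x_1',x_2',\ldots$ are independent of each other and of everything else.
\end{itemize}
In each case
\begin{equation}\label{cost}
0\le\bE\big[\tilde\varphi(m,T)-\varphi(m,T)\big]\le\bE\sum_{j\le a}\log(1+e^T\|w_j\|)\le CT\,\bE a.
\end{equation}
We write $\Delta_{m+1}$, $\alpha$, $\beta$, $\sigma$ for the quantities of Lemma \ref{update} with $(B,u,v)=(B_m,-zu_{m+1},v_{m+1})$. Thus
\[
\log\Delta_{m+1}=2\big[\tilde\varphi(m+1,T)-\tilde\varphi(m,T)\big].
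\]
A step with $v_{m+1}=0$ has $\Delta_{m+1}=1$, and all bounds involving $\beta$ are read as $0$ on that event.

\subsection{Approximate null vectors and new observations}\label{s-vis}

The next lemma assumes nothing on $\pi$ beyond (C1).

\begin{lemma}\label{visible}
Suppose that the $x_t$ are i.i.d., and let $b=5+24/\theta$. For each $\eps\le\eps_0$, where $\eps_0>0$ is a constant, there is an event $\cE$, determined by the observations, with $\bP(\cE^c)\le C\eps$ and on which the following holds. Let $m\le M$, $A\in\{Y_m,Y_m^*\}$ and $T\ge\eps^{-2}$. Let $E$ be the set of $z\in\bD$ for which some subspace $V$ is $T$-null for $I-zA$ and satisfies
\[
\dim V\ge\eps n/T,\qquad\pi\{x:\|P_Vx\|\ge e^{-T}\}\le\eps^b.
\]
Then $E$ has outer measure $|E|\le\eps$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the event.} Put $\lambda=\eps^{12/\theta}$, $\hat x=x/(1+\|x\|)$ and $\Sigma=n\int\hat x\hat x^*d\pi$. Let $\Pi$ be the spectral projection of $\Sigma$ for $[0,\lambda]$. By the Cauchy--Schwarz and Jensen inequalities,
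\[
\int\|\Pi x\|^\theta d\pi\le C\big(\Tr(\Pi\Sigma)/n\big)^{\theta/2}\le C\eps^6.
\]
Let $\cE$ be the event that $\Lambda\le1/\eps$ and $\sum_j[(\|u_j\|\|\Pi v_j\|)^\theta+(\|\Pi u_j\|\|v_j\|)^\theta]\le\eps^3n$. Since $u_j$ and $v_j$ are independent, Markov's inequality gives $\bP(\cE^c)\le C\eps$. On $\cE$,
\begin{equation}\label{onE}
\sum_is_i(A)^\theta\le n/\eps,\qquad H(A)\le Cn/\eps,\qquad H(A\Pi)\le C\eps^3n.
\end{equation}

\textbf{Step 2: interpolation points.} Suppose that $|E|>\eps$, and put
\[
d=\lceil\eps n/T\rceil,\qquad J=\lceil T/\eps^3\rceil,\qquad q=\lfloor\eps T\rfloor.
\]
The numbers $n/d$, $J$, $1/\eps$ and $1/\lambda$ are bounded by fixed powers of $T$. Any fixed product of them is therefore at most $e^{T/100}$ when $\eps_0$ is small. We use this without comment.

A maximal $\sqrt{\eps/J}$-separated subset of $E$ has at least $J$ points. Choose $z_1,\ldots,z_J$ among them, with corresponding subspaces $V_1,\ldots,V_J$. By Lemma \ref{lagrange}, each Lagrange polynomial $\sum_{j<q}p_j(z/e)^j$ for a set of at most $q$ of these points satisfies
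\begin{equation}\label{coef}
\sum_j|p_j|\le(C/\eps^5)^{\eps T/2}\le e^{T/10}.
\end{equation}
For $x\in\bC^N$ let $S(x)=\{l:\|P_{V_l}x\|\ge e^{-T}\}$, and let $\cG=\{x:\#S(x)<q\}$. Then $\pi(\cG^c)\le\eps^bJ/q\le\lambda^2$. Put
\[
\Gamma=n\int_{\cG}\hat x\hat x^*d\pi,\qquad\|y\|_\Gamma^2=y^*\Gamma y,
\]
and let $P$ be the spectral projection of $\Gamma$ for $[0,\lambda^2]$.

The matrix $AP$ is small. Indeed, $G=(I-\Pi)P$ satisfies
\[
\sum_is_i(G)^2\le\Tr(P\Sigma)/\lambda\le\big(\lambda^2N+n\pi(\cG^c)\big)/\lambda\le C\lambda n,
\]
so $\sum_is_i(G)^\theta\le C\eps^6n$. By Lemma \ref{classical}, the Cauchy--Schwarz inequality and \eqref{onE},
\begin{equation}\label{AP}
H(AP)\le H(A\Pi)+C\sum_is_i(A)^{\theta/2}s_i(G)^{\theta/2}\le C\eps^{5/2}n.
\end{equation}

\textbf{Step 3: trimming.} We impose three sets of at most $\lfloor d/8\rfloor$ linear conditions on $y\in V_l$. First, $y$ is orthogonal to the top $\lfloor d/8\rfloor$ eigenvectors of $\Gamma$. Second, $y$ is orthogonal to the top $\lfloor d/8\rfloor$ eigenvectors of $n\int_{\{l\notin S(x)\}}P_{V_l}\hat x\hat x^*P_{V_l}d\pi$, a matrix of trace at most $ne^{-2T}$. Third, $(I-P)y$ is orthogonal to the top $\lfloor d/8\rfloor$ right singular vectors of $A$. The resulting spaces $V_l'$ have dimension at least $5d/8$, and
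\begin{align}
\|y\|_\Gamma^2&\le(8n/d)\|y\|^2&&\text{for }y\in V_1'+\cdots+V_J',\label{t1}\\
n\int_{\{l\notin S(x)\}}|\hat x^*y|^2d\pi&\le(8n/d)e^{-2T}\|y\|^2&&\text{for }y\in V_l',\label{t2}\\
\|A(I-P)y\|&\le\big(8n/(\eps d)\big)^{1/\theta}\|(I-P)y\|&&\text{for }y\in V_l'.\label{t3}
\end{align}
Split $V_l'=V_l^+\oplus V_l^-$ so that $\|y\|_\Gamma\ge e^{-T/4}\|y\|$ on $V_l^+$ and the reverse inequality holds on $V_l^-$. One of the two has dimension at least $d/4$. So one of the following cases occurs.

\textbf{Case 1: $\dim V_l^+\ge d/4$ for at least $J/2$ indices.} Take $y_l\in V_l^+$ and use the notation of Lemma \ref{count}. Fix $l$ and $x\in\cG$. Let $p$ be the Lagrange polynomial that equals $1$ at $z_l$ and vanishes at $z_{l'}$ for $l'\in S(x)\setminus\{l\}$. Since $\sum_jp_j\tilde y_j=\sum_{l'}p(z_{l'})y_{l'}$, the bound \eqref{coef} gives
\[
|\hat x^*y_l|\le e^{T/10}\Big(\sum_{j<q}|\hat x^*\tilde y_j|+\sum_{l'\notin S(x)}|\hat x^*y_{l'}|\Big).
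\]
Take the $L^2$ norm for the measure $n\pi$ on $\cG$. By \eqref{t1} and \eqref{t2},
\[
e^{-T/4}\|y_l\|\le e^{T/10}\sqrt{8n/d}\,\Big(q\|\mathbf y\|_*+Je^{-T}\max_{l'}\|y_{l'}\|\Big).
\]
Hence $\max_l\|y_l\|\le e^{2T/5}\|\mathbf y\|_*$, and \eqref{indep} holds. Lemma \ref{count} gives $n/(8\eps^2)\le Jd/8\le40H(A)\le Cn/\eps$, which is false for small $\eps$.

\textbf{Case 2: $\dim V_l^-\ge d/4$ for at least $J/2$ indices.} Keep only $q$ of these indices. For $y\in V_l^-$ we have $\|(I-P)y\|\le\lambda^{-1}e^{-T/4}\|y\|$. By \eqref{t3}, $\|(I-z_lAP)y\|\le e^{-T/5}\|y\|$. Interpolation on the $q$ points gives $\|y_l\|\le e^{T/10}\|\mathbf y\|_*$ for all choices of $y_l\in V_l^-$. So \eqref{indep} holds for the matrix $AP$. Lemma \ref{count} and \eqref{AP} give $\eps^2n/8\le qd/4\le C\eps^{5/2}n$, which is again false.
\end{proof}

\begin{lemma}\label{see}
In all three cases the following holds for $\eps\le\eps_0$ and $T\ge\eps^{-2}$. Let $\cA\in\cH_m$. Let $V$ be an $\cH_m$-measurable subspace which, on $\cA$, has dimension at least $\eps n/T$ and is $T$-null for $B_m$ or for $B_m^*$. Then for $x=u_{m+1}$ and for $x=v_{m+\ell+1}$,
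\[
\bP\big(\cA,\ \|P_Vx\|\ge e^{-T}\big)\ge\eps^b\big(\bP(\cA)-C\eps\big).
\]
\end{lemma}

\begin{proof}
Consider the part of $\cA$ on which $\bP(\|P_Vx\|\ge e^{-T}\mid\cH_m)\le\eps^b$. In the i.i.d.\ cases it has probability at most $C\eps$, by Lemma \ref{visible} and Fubini's theorem. In case (II) it is null by (C3), because $(\eps/(C_0T))^{C_0}\ge e^{-T}$ and $1-2^{-1/C_0}>\eps^b$ when $\eps_0$ is small.
\end{proof}

\subsection{Increase of the log-determinant}\label{s-gain}

\begin{lemma}\label{gain}
There are constants $b_1\ge1$ and $\eps_0'>0$ with the following property. Let $\eps\le\eps_0'$, $T\ge\eps^{-b_1}$ and $r\ge\eps n/T$, and use at most $r/2$ auxiliary columns. Then for $m\le M-\ell-1$,
\[
\bP\big(r_m(T)\ge r\big)\le C\eps+\frac{C}{\eps^{b_1}T}\sum_{i=1}^{\ell+1}\bE\log^+\Delta_{m+i}.
\]
\end{lemma}

\begin{proof}
Put $\kappa=2^{-\ell-5}$, $\eps_1=\kappa\eps/2$, $\eps_2=\eps_1^{b+1}$, and
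\[
\tau_i=T-6\kappa(2^i-1)T\in[T/2,T],\qquad0\le i\le\ell+1.
\]
We may assume $\kappa T\ge\eps_2^{-2}$. Let $\cA=\{r_m(T)\ge r\}$, and let $V$ be spanned by the right singular vectors of $B_m$ with singular value at most $e^{-T}$.

For $1\le i\le\ell+1$ let $\cA_i\in\cH_{m+i-1}$ be the part of $\cA$ on which the following hold:
\begin{itemize}
\item $i$ is the first positive index with $\|P_Vv_{m+i}\|\ge e^{-\tau_i}$;
\item $|z|\ge e^{-\kappa T}$, and $\|u_{m+j}\|\le e^{\kappa T}/(\ell+1)$ for $1\le j<i$.
\end{itemize}
Such a first index exists if $\|P_Vv_{m+\ell+1}\|\ge e^{-\kappa T}$. The second condition fails with probability at most $Ce^{-2\theta\kappa T}\le C\eps_2$. So Lemma \ref{see} with parameters $(\eps_1,\kappa T)$ gives
\begin{equation}\label{g1}
\sum_i\bP(\cA_i)\ge\eps_1^b\big(\bP(\cA)-C\eps_1\big).
\end{equation}

On $\cA_i$ we have $\|B_{m+i-1}y\|\le\eta_i\|y\|$ for $y\in V$, where $\eta_i=e^{\kappa T-\tau_{i-1}}\in[e^{-T},e^{-\kappa T}]$. Thus $B_{m+i-1}$ has at least $r$ singular values not exceeding $\eta_i$. Let $V'$ consist of the vectors in the corresponding left singular space that are orthogonal to the auxiliary columns. Then $\dim V'\ge r/2$. Lemma \ref{see} with parameters $(\eps_2,\kappa T)$ gives
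\begin{equation}\label{g2}
\bP\big(\cA_i,\ \|P_{V'}u_{m+i}\|\ge e^{-\kappa T}\big)\ge\eps_2^b\big(\bP(\cA_i)-C\eps_2\big).
\end{equation}
On the event in \eqref{g2}, Lemma \ref{update}(a),(b) shows that
\[
\Delta_{m+i}\ge\alpha\beta\ge\frac{e^{-4\kappa T}}{2\eta_i^2}\cdot\frac{e^{-2\tau_i}}{2\eta_i^2e^{2T}}=\frac14e^{4\kappa T}\ge e^{\kappa T}.
\]
Summing over $i$ and using \eqref{g1}, we get $\sum_i\bE\log^+\Delta_{m+i}\ge\kappa T(\eps_1\eps_2)^b(\bP(\cA)-C\eps)$.
\end{proof}

\subsection{Decrease of the log-determinant}\label{s-loss}

We give one estimate for each choice of auxiliary columns. In this subsection $u=u_{m+1}$, $v=v_{m+1}$ and $\ell\le m<M$.

\begin{lemma}\label{lossA}
In the i.i.d.\ cases, with random columns,
\[
\bE\log^-\Delta_{m+1}\le C+C(T+\log n)/a_0.
\]
\end{lemma}

\begin{proof}
Let $\beta_j$ be the value of $\beta$ when the columns $w_1,\ldots,w_j$ are used. Given $z,Y_m,v,w_1,\ldots,w_j$, the vectors $-zu$ and $w_{j+1}$ have the same law. Lemma \ref{update}(d) therefore gives
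\[
\bE\log^-\Delta_{m+1}\le C+\frac1{a_0}\sum_{j=a_0}^{2a_0-1}\bE\log\frac{\beta_{j+1}}{\beta_j}=C+\frac1{a_0}\bE\log\frac{\beta_{2a_0}}{\beta_{a_0}}.
\]
By Lemma \ref{update}(a),(b), the last ratio is at most $1+e^{2T}\|B_m\|^2$. Now use \eqref{large}.
\end{proof}

For fixed columns define
\[
\chi_{m+1}(T)=\min\big\{\log(10\|v\|^2/\beta),\ 4\log(1+e^T\|u\|\|v\|)\big\}.
\]
The quantity $\alpha$ increases with $T$. So Lemmas \ref{update}(c) and \ref{perturb} give
\begin{equation}\label{chi}
\log^-\Delta_{m+1}(T)\le\chi_{m+1}(T),\qquad\log\frac{\Delta_{m+1}(T')}{\Delta_{m+1}(T)}\le\chi_{m+1}(T)\quad\text{for }T'\le T.
\end{equation}

\begin{lemma}\label{lossB}
With $a$ fixed columns, $4\ell\le a\le\min(N,n)$, we have for every $h\ge0$
\[
\bE\chi_{m+1}(T)\le C\big(1+h+\log(n/a)+T\,\cS(a/4,e^{-h})\big).
\]
\end{lemma}

\begin{proof}
Let $V$ consist of the vectors $y$ such that $B_{m-\ell}y\in\mathrm{span}(e_1,\ldots,e_a)$ and $y$ is orthogonal to $v_{m-\ell+1},\ldots,v_m$ and to the top $\lfloor a/2\rfloor$ right singular vectors of $Y_{m-\ell}$. This space is $\cH_{m-\ell}$-measurable and has dimension at least $a/4$. Hence $\|P_Vv\|\ge e^{-h}$ outside an event of probability at most $\cS(a/4,e^{-h})$.

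For $y\in V$ we have $B_my=B_{m-\ell}y$, and this vector lies in the span of the columns. Lemma \ref{update}(b) and \eqref{large} give
\[
\beta\ge\frac{\|P_Vv\|^2}{1+\big(1+(2n\Lambda/a)^{1/\theta}\big)^2}.
\]
Use the first term in the definition of $\chi$ when $\|P_Vv\|\ge e^{-h}$, and the second otherwise.
\end{proof}

Auxiliary columns are too costly when $T$ is of order $n$. In that range we use a different fact: a decrease of order $n$ on a set of $z$ of positive area imposes linearly many conditions on $u$.

\begin{lemma}\label{lossC}
In all three cases, with no columns, $\bE\log^-\Delta_{m+1}=o(n)$ uniformly in $m$ and $T$. In particular $\Phi(m+1,T)\ge\Phi(m,T)-o(1)$ uniformly in $m$ and $1\le T\le\infty$.
\end{lemma}

\begin{proof}
It suffices to treat finite $T$ and let $T\to\infty$. In case (III) the law of $\sigma$ is rotation invariant, so $\bE\log^-\Delta_{m+1}\le2\bE\log^-|1+\sigma|\le C$.

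In the other cases (C2) holds. By \eqref{apriori} it suffices to show, for each $0<\kappa<1$, that
\begin{equation}\label{drop}
\bP\big(\varphi(m+1,T)\le\varphi(m,T)-2\kappa n\big)\to0.
\end{equation}
Fix a large $L$ and a small $\delta$. Condition on the data in $\cH_m$, but not on $z$. At a cost of $C/L+o(1)$ in probability, we may assume that $\sum_is_i(Y_m)^\theta\le Ln$ and $\|u\|,\|v\|\le\sqrt n$.

\textbf{Step 1: finitely many sets of $z$.} For $\|x\|\le\sqrt n$ put $B^x(z)=I-z(Y_m+xv^*)$ and
\[
h_x(z)=\max\Big\{\frac1{2n}\log\det\big(B^x(z)B^x(z)^*+e^{-2T}I\big),\ -L\Big\}.
\]
By the Cauchy--Binet formula $h_x$ is subharmonic, and $|h_x|\le CL$ for $|z|\le2$. Partition $\bD$ into finitely many cells $Q$ of positive area and diameter at most $\delta$. Let $\hat h_x(z)$ be the supremum of $h_x$ on the cell of $z$. By Lemma \ref{harnack},
\[
|\{\hat h_x-h_x>\kappa/2\}|\le CL\sqrt\delta/\kappa.
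\]
Put $E_Q=\{z\in Q:h_0(z)\ge\hat h_0(z)-\kappa/2\}$, and call $Q$ good if $|E_Q|\ge|Q|/2$. These sets do not depend on $u$.

Outside an event of probability $C/L+CL\sqrt\delta/\kappa$, the cell $Q$ of $z$ is good, $\hat h_u(z)\le h_u(z)+\kappa/2$, and $\varphi(m,T)\ge(2-L)n$. The event in \eqref{drop} then implies $\hat h_u\le\hat h_0-3\kappa/2$ on $Q$, and hence $h_u\le h_0-\kappa$ on $E_Q$. So $u$ belongs to
\[
\cU_Q=\big\{x:\|x\|\le\sqrt n,\ \Delta(x,z')\le e^{-2\kappa n}\text{ for all }z'\in E_Q\big\},
\]
where $\Delta(x,z')$ is the value of $\Delta_{m+1}$ for $u=x$ and $z=z'$. We show that $\bP(u\in\cU_Q)\to0$ for each good cell. Then \eqref{drop} follows on letting $\delta\to0$ and then $L\to\infty$.

\textbf{Step 2: $\cU_Q$ is close to a subspace of large codimension.} Fix $x_0\in\cU_Q$ and put $A=Y_m+x_0v^*$. For $z\in E_Q$ let $g=RB_mv$, with $R$ as in Lemma \ref{update}. The value of $\sigma$ at $x$ is $-zg^*x$, so
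\[
|1-zg^*x|\le e^{-\kappa n}\qquad\text{for all }x\in\cU_Q.
\]
In particular $|z|\|g\|\ge1/(2\sqrt n)$. At $x_0$, Lemma \ref{update}(a) gives $\alpha\ge1/(4n)$, so $\beta\le4ne^{-2\kappa n}$. Moreover
\[
g^*(I-zA)=(1-zg^*x_0)v^*-v^*(I-B_m^*RB_m),
\]
and the last vector has norm at most $\sqrt\beta$. Thus $f(z)=g/\|g\|$ satisfies
\begin{equation}\label{fz}
\|f(z)^*(I-zA)\|\le6ne^{-\kappa n},\qquad|f(z)^*(x-x_0)|\le4\sqrt n\,e^{-\kappa n}\quad(x\in\cU_Q).
\end{equation}
Let $P$ be the spectral projection of the average of $f(z)f(z)^*$ over $E_Q$, for the eigenvalues exceeding $e^{-\kappa n}$. Let $D$ be its rank. By \eqref{fz},
\begin{equation}\label{flat}
\|P(x-x_0)\|^2\le16ne^{-\kappa n}\qquad(x\in\cU_Q).
\end{equation}

It remains to bound $D$ from below. On at least half of $E_Q$ we have $\|(I-P)f(z)\|^2\le2Ne^{-\kappa n}$. Since $\sum_is_i(A)^\theta\le2Ln$, it follows that $\|f(z)^*(I-zPA)\|\le e^{-\kappa n/3}$ there. On this set, therefore,
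\[
\log|\det(I-zPA)|\le-\frac{\kappa n}3+H(PA)\le-\frac{\kappa n}3+\frac D\theta\log\Big(1+\frac{2eLn}D\Big).
\]
On the other hand $PA$ has at most $D$ nonzero eigenvalues, so the average of $\log^-|\det(I-zPA)|$ over $\bD$ is at most $CD$. Together these force $D\ge\delta_1n$, where $\delta_1>0$ depends only on $\kappa$, $L$ and $|Q|$. By \eqref{flat} and (C2), $\bP(u\in\cU_Q)\le\cS(\delta_1n,4\sqrt n\,e^{-\kappa n/2})\to0$.
\end{proof}

\subsection{Summation over scales}\label{s-scales}

The two propositions below hold in all three cases. Put $\omega(T)=\min(T,n/T)$ and $c_1=1/(2C_0)$.

\begin{proposition}\label{one}
There are constants $\omega_0$ and $c_2\in(0,1)$ such that the following hold when $\omega=\omega(T)\ge\omega_0$.
\begin{enumerate}
\item[(a)] For $\ell\le m\le m'\le M$,
\[
\Phi(m',T)\ge\Phi(m,T)-C\big(1+(m'-m)T/n\big)\omega^{-c_1}.
\]
\item[(b)] If $1\le K\le\omega^{c_1/2}$, every interval of $\lceil Kn/T\rceil$ integers in $[\ell,M-\ell-1]$ contains an $m$ with
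\[
\Phi(m,2T)-\Phi(m,4T)\le CK^{-c_2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a_0=\lceil(n/T)\omega^{-1/2}\rceil$. Then $a_0\ge\omega^{1/2}$ and $n/a_0\le T^{3/2}$. In particular $\log(n/a_0)$ and $(\log n)/a_0$ are at most $C\log T\le CT\omega^{-1/2}$.

In the i.i.d.\ cases we use random columns and Lemma \ref{lossA}. In case (II) we use $a_0$ fixed columns, \eqref{chi}, and Lemma \ref{lossB} with $e^{-h}=(\lceil a_0/4\rceil/(C_0n))^{C_0}$. Either way,
\[
\bE\log^-\Delta_{m+1}\le CT\omega^{-c_1}.
\]
By \eqref{cost} the columns change $\Phi$ by at most $C\omega^{-1/2}$. This proves (a).

For (b) we may assume that $K$ is large, by \eqref{apriori}. Sum the identity $\log^+\Delta=\log\Delta+\log^-\Delta$ over the given interval, extended by $\ell+1$ steps. The first sum on the right telescopes. So the sum of $\bE\log^+\Delta_j$ is at most $Cn+CKn\omega^{-c_1}\le Cn$. Some $m$ in the interval therefore has
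\[
\sum_{i=1}^{\ell+1}\bE\log^+\Delta_{m+i}\le CT/K.
\]
Apply Lemma \ref{gain} with $\eps=K^{-1/(b_1+1)}$ and $r=\eps n/T$. This is allowed since $T\ge K\ge\eps^{-b_1}$, and $\eps\ge\omega^{-1/4}$ gives $2a_0\le r/2$. We obtain $\bP(Tr_m(T)\ge\eps n)\le C\eps$. By \eqref{apriori} and the Cauchy--Schwarz inequality, $\bE[Tr_m(T)]\le C\sqrt\eps\,n$. Finally,
\[
\varphi(m,2T)-\varphi(m,4T)\le2Tr_m(T)+Ne^{-2T}.\qedhere
\]
\end{proof}

\begin{proposition}\label{all}
Fix $K\ge1$ and a sufficiently large $T_0\ge K^{2/c_1}$, and put $L=\lceil4Kn/T_0\rceil$. Then
\[
\limsup_{n\to\infty}\big[\Phi(M-L,2T_0)-\Phi(M,\infty)\big]\le CK^{-c_2}.
\]
\end{proposition}

\begin{proof}
Fix a small $\delta>0$. Let $T_j=2^jT_0$ for $0\le j\le J$, where $T_J\le\delta n<2T_J$. Put
\[
K_j=\min\big(2^{j/2}K,\ \omega(T_j)^{c_1/2}\big),\qquad W_j=\lceil K_jn/T_j\rceil,\qquad W_*=\lceil\delta^{-b_1-2}\rceil.
\]
Choose consecutive intervals of integers $I_0,\ldots,I_J,I_*$ of lengths $W_0,\ldots,W_J,W_*$, the last one ending at $M-\ell-1$. For large $n$ they lie in $[M-L,M]$. Let $m_j\in I_j$ be given by Proposition \ref{one}(b) with parameters $(T_j,K_j)$.

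The $W_j$ are nonincreasing, so $m_{j+1}-m_j\le2W_j$. Parts (a) and (b) of Proposition \ref{one} give
\[
\Phi(m_{j+1},2T_{j+1})\ge\Phi(m_j,4T_j)-C/K_j\ge\Phi(m_j,2T_j)-CK_j^{-c_2}.
\]
Part (a) also gives $\Phi(m_0,2T_0)\ge\Phi(M-L,2T_0)-C/K$. The errors are bounded by geometric series, and we get
\begin{equation}\label{chain}
\Phi(m_J,4T_J)\ge\Phi(M-L,2T_0)-CK^{-c_2}-C\delta^{c_1c_2/2}.
\end{equation}

The number $M-m_J$ is bounded as $n\to\infty$. From now on we use no columns. At the level $T=2T_J$, Lemma \ref{lossC} and \eqref{apriori} show that the sum of $\bE\log^+\Delta_j$ over $m_J<j\le M$ is at most $Cn$. Lemma \ref{gain} with $r=1$ and $\eps=\delta$ then yields $m_*\in I_*$ with
\[
\bP\big(r_{m_*}(2T_J)\ge1\big)\le C\delta+\frac{C}{\delta^{b_1+1}W_*}\le C\delta.
\]
Outside this event $\varphi(m_*,4T_J)-\varphi(m_*,\infty)\le Ne^{-4T_J}$. By \eqref{apriori} and two applications of Lemma \ref{lossC},
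\begin{align*}
\Phi(M,\infty)\ge\Phi(m_*,\infty)-o(1)&\ge\Phi(m_*,4T_J)-C\sqrt\delta-o(1)\\
&\ge\Phi(m_J,4T_J)-C\sqrt\delta-o(1).
\end{align*}
Combine this with \eqref{chain} and let $\delta\to0$.
\end{proof}

\subsection{End of the proofs}\label{s-end}

It remains to replace the time $M-L$ by $M$ in Proposition \ref{all}.

\begin{proof}[Proof of Theorem \ref{most}]
In case (III) the function $\Phi$ does not depend on $M$. The sum of $\Phi(M,2T_0)-\Phi(M-L,2T_0)$ over $n-k<M\le2n-k$ telescopes, and is at most $CL$ by \eqref{apriori}. So the average of $\Phi(M,2T_0)-\Phi(M,\infty)$ is at most $CK/T_0+CK^{-c_2}+o(1)$. Let $T_0\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that a single dyadic scale is negligible at all times:
\begin{equation}\label{single}
\lim_{T\to\infty}\limsup_{n\to\infty}\max_{M/2\le m\le M}\big[\Phi(m,2T)-\Phi(m,4T)\big]=0.
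\end{equation}
Fix $K$ and a large $T$. By Proposition \ref{one}(b) there is $m'\le m$ with $m-m'\le2Kn/T$ and $\Phi(m',2T)-\Phi(m',4T)\le CK^{-c_2}$. Use $a=\lceil nT^{-3/2}\rceil$ fixed columns, which changes $\Phi$ by $O(T^{-1/2})$. By \eqref{chi}, the difference $\tilde\varphi(j,2T)-\tilde\varphi(j,4T)$ increases by at most $\chi_{j+1}(4T)/2$ from time $j$ to time $j+1$. Apply Lemma \ref{lossB} with $h=\delta^{-1/2}$, where $\delta=T^{-3/2}/4$. This gives
\[
\Phi(m,2T)-\Phi(m,4T)\le CK^{-c_2}+CK\Big(T^{-1/4}+\cS\big(\delta n,\exp(-\delta^{-1/2})\big)\Big).
\]
Let $n$, $T$ and $K$ tend to infinity in this order. By (C2) we obtain \eqref{single}.

Now let $K$ be a power of $2$, take $T_0$ and $L$ as in Proposition \ref{all}, and put $T=2T_0/K^2$. By Lemma \ref{perturb}, applied to one term at a time,
\[
\Phi(M,T)\le\Phi(M-L,T)+CLT/n\le\Phi(M-L,T)+C/K.
\]
The difference $\Phi(M-L,T)-\Phi(M-L,2T_0)$ is a sum of $2\log_2K$ terms of the kind appearing in \eqref{single}. Let $n\to\infty$ and then $T_0\to\infty$. Since $\Phi(M,T)$ decreases in $T$, Proposition \ref{all} shows that the limit in \eqref{goal} is at most $CK^{-c_2}$. As $K$ is arbitrary, \eqref{goal} holds.
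\end{proof}

\section{Limiting eigenvalue distribution}\label{lsd}

\subsection{From singular values to eigenvalues}

\begin{theorem}\label{herm}
Assume the hypotheses of Theorem \ref{main}. Suppose that for almost every $\zeta$ the measure $\nu_{Y-\zeta}$ converges weakly in probability to a non-random probability measure $\nu_\zeta$. Then $U(\zeta)=\int\log s\,d\nu_\zeta(s)$ is locally integrable, and $\mu_Y$ converges weakly in probability to the probability measure $(2\pi)^{-1}\nabla^2U$.

In particular, if $Y$ converges in $*$-distribution, in probability, to an element of a tracial von Neumann algebra, then $\mu_Y$ converges in probability to the Brown measure of that element.
\end{theorem}

\begin{proof}
By \eqref{large}, $\bE\int s^\theta d\nu_{Y-\zeta}$ is bounded. So for each $\eta>0$ and almost every $\zeta$, $U_\eta(\zeta)$ converges in probability to
\[
U^\infty_\eta(\zeta)=\frac12\int\log(s^2+\eta^2)\,d\nu_\zeta(s).
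\]
The rest of the proof uses only this convergence. By \eqref{L2} it holds in $L^1(\bP\otimes d^2\zeta)$ on discs, and the functions $U^\infty_\eta$, $\eta\le1$, are bounded in $L^2$ on discs. They decrease to $U$ as $\eta\downarrow0$. Theorem \ref{main} now gives $\bE\int_{|\zeta|\le\rho}|U_0-U|\,d^2\zeta\to0$.

It follows that $\int f\,d\mu_Y\to(2\pi)^{-1}\int U\,\nabla^2f\,d^2\zeta$ in probability for smooth compactly supported $f$. Lemma \ref{classical} and \eqref{large} give $\bE\int|\lambda|^\theta d\mu_Y\le C$, which provides tightness. The last assertion follows from the method of moments applied to $(Y-\zeta)(Y-\zeta)^*$.
\end{proof}

\subsection{Rotation invariance and universality}

To compare different series we use Lindeberg's method, replacing one observation at a time.

\begin{lemma}\label{replace}
Fix $\eta,\rho>0$, a matrix $A$, and vectors $y_1,y_2$ of norm at most $\rho$. Let $F(x)$ be the value of $NU_\eta(\zeta)$ when $Y-\zeta=A+y_1x^*+xy_2^*$. There are four matrices $G_i$ and eight vectors $g_i$, of norms at most $1/\eta$ and $\rho/\eta$ respectively, such that for all $\|x\|,\|x'\|\le\rho$,
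\[
|F(x)-F(x')|\le C_{\eta,\rho}\Big(\sum_i|x^*G_ix-x'^*G_ix'|+\sum_i\big(|g_i^*x|+|g_i^*x'|\big)\Big).
\]
\end{lemma}

\begin{proof}
Let $G$ be the resolvent at $i\eta$ of $\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$. Let $Z$ be the $2N\times4$ matrix with columns $(y_1,0)$, $(0,x)$, $(x,0)$, $(0,y_2)$, and let $\Omega$ be the matrix of the permutation $(12)(34)$. Then
\[
e^{2F(x)-2F(0)}=|\det(I_4+\Omega Z^*GZ)|.
\]
The determinant is a polynomial in the entries of $Z^*GZ$, which are bounded by $\rho^2/\eta$. Its modulus is bounded below by Lemma \ref{perturb}. Four of the entries are quadratic forms in $x$, eight are linear in $x$ or $\bar x$, and four do not involve $x$.
\end{proof}

\begin{theorem}\label{rot}
Assume the hypotheses of Theorem \ref{main}, case (I). Let $\bar\mu_n$ be the average of $\bE\mu_Y$ over the rotations of $\bC$. Then $\int f\,d\mu_Y-\int f\,d\bar\mu_n\to0$ in probability for every bounded continuous $f$.
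\end{theorem}

\begin{proof}
Fix $\eta>0$ and $\zeta$. By Lemma \ref{perturb}, resampling one observation changes $NU_\eta(\zeta)$ by a quantity bounded in $L^2$. The Efron--Stein inequality gives $\mathrm{Var}\,U_\eta(\zeta)=O(1/n)$.

We claim that $\bE U_\eta(\zeta)-\bE U_\eta(e^{-i\vartheta}\zeta)\to0$ for each real $\vartheta$. By Lemma \ref{perturb} and (C1), replacing every $x_t$ by $x_t1_{\{\|x_t\|\le\rho\}}$ changes $\bE U_\eta$ by an amount that tends to $0$ as $\rho\to\infty$, uniformly in $n$. So assume $\|x_t\|\le\rho$. The matrix $\bE x_1x_1^*$ has at most $\rho^2\sqrt n$ eigenvalues above $n^{-1/2}$. Projecting the observations off the corresponding eigenvectors changes $Y$ by a matrix of rank $O(\sqrt n)$ and norm $O(n)$, and so changes $U_\eta$ by $o(1)$. Thus we may also assume $\|\bE x_1x_1^*\|\le n^{-1/2}$.

Now replace $x_t$ by $e^{i\vartheta t/k}x_t$, for one $t$ at a time. In Lemma \ref{replace} the quadratic forms do not change, and the vectors $g_i$ are independent of $x_t$. So each step changes $N\bE U_\eta$ by $O(n^{-1/4})$. After the last step $Y$ has become $e^{i\vartheta}Y$. This proves the claim.

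Let $\bar U$ be the rotation average of $\bE U_0$, so that $\bar\mu_n=(2\pi)^{-1}\nabla^2\bar U$. The variance bound, the claim, \eqref{L2} and Theorem \ref{main} give $\bE\int|U_0-\bar U|\,d^2\zeta\to0$ on discs. We conclude as in the proof of Theorem \ref{herm}.
\end{proof}

Let $X$ be an $N\times n$ matrix of i.i.d.\ circular complex Gaussian entries of variance $1/n$. The matrix \eqref{Y} of its columns is $XS_kX^*$, where $S_k$ is the nilpotent shift by $k$. The $*$-moments of $S_k$ have limits depending only on $\gamma_1$. Traces of words in $XS_kX^*$ and its adjoint are traces of words in $S_k$, $S_k^*$ and $X^*X$. By asymptotic freeness \cite{HP}, $XS_kX^*$ converges in $*$-distribution, in probability, to a bounded operator. Let $\mu^{(\gamma_0,\gamma_1)}$ be its Brown measure. We consider the following condition.
\begin{enumerate}
\item[(C4)] $\bE[x_tx_t^*\mid\cF_{t-1}]=I/n$, and for every $\eps>0$,
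\[
\max_t\ \operatorname*{ess\,sup}\ \sup_{\|G\|\le1}\bP\big(|x_t^*Gx_t-n^{-1}\Tr G|>\eps\mid\cF_{t-1}\big)\to0.
\]
\end{enumerate}

\begin{theorem}\label{univ}
Assume \eqref{regime} and (C4). Suppose that the $x_t$ are i.i.d., or that $k$ is fixed and (C3) holds. Then $\mu_Y$ converges weakly in probability to $\mu^{(\gamma_0,\gamma_1)}$.
\end{theorem}

\begin{proof}
Condition (C1) holds with $\theta=1$. In the i.i.d.\ case we check (C2). If $P$ has rank $d\ge\delta n$, then $\bE|x_1^*Px_2|^2=d/n^2$. By (C4), $\|P(x_1-x_2)\|^2=2d/n+o(1)$ in probability, uniformly in $P$. Hence
\[
\cS(\delta n,\sqrt\delta/2)^2\le\sup_P\bP\big(\|P(x_1-x_2)\|^2\le\delta\big)\to0.
\]
So Theorem \ref{main} applies in both cases.

Replace $x_n,x_{n-1},\ldots,x_1$ in this order by the columns of an independent Gaussian matrix $X$. When $x_t$ is replaced, the data $A,y_1,y_2$ of Lemma \ref{replace} depend only on $\cF_{t-1}$ and on later Gaussian columns. By (C4), which the Gaussian columns also satisfy, all four vectors have norm at most $\sqrt{\gamma_0}+1$ with probability $1-o(1)$, and the bound of Lemma \ref{replace} tends to $0$ in probability. Both statements are uniform in $t$. By Lemma \ref{perturb} the change of $NU_\eta(\zeta)$ is bounded in $L^2$, so it is $o(1)$ in $L^1$. Thus $U_\eta(\zeta)$ has the same limit as for $XS_kX^*$, and the proof of Theorem \ref{herm} applies.
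\end{proof}

Gaussian entries satisfy the assumptions of \cite{YY}. So $\mu^{(\gamma_0,0)}$ is the explicit law $\mu^{(\gamma_0)}$ of \cite{BH1,YY}, and for $\gamma_1\ge1/2$ the measure $\mu^{(\gamma_0,\gamma_1)}$ is the limit obtained in \cite{YY}.

\subsection{Examples}\label{examples}

\noindent\emph{Dependent coordinates.} For i.i.d.\ vectors, (C4) is the usual sufficient condition for the Marchenko--Pastur law. It holds when $\sqrt n\,x_1$ has i.i.d.\ centered coordinates with a fixed real or complex law of variance one \cite{Yas}, and when $\sqrt n\,x_1$ is isotropic and log-concave \cite{PP}. Theorem \ref{univ} applies for every $\gamma_1$.

\medskip\noindent\emph{Infinite variance.} Let all coordinates be i.i.d.\ copies of $\xi/a_n$. Here $\bP(|\xi|>t)$ is regularly varying of index $-\alpha$, $0<\alpha<2$, and $n\bP(|\xi|>a_n)\to1$. By Karamata's theorem (C1) holds for $2\theta<\alpha$. For fixed $\tau$ and large $n$, Lemma \ref{coords} applies with $q=c\tau^{-\alpha}/n$. Taking $\tau=\delta^{2/\alpha}$ gives (C2). Theorems \ref{herm} and \ref{rot} apply, with no density assumption.

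\medskip\noindent\emph{Sparse data.} Let all coordinates be i.i.d.\ copies of $\xi\xi'/\sqrt{np}$. Here $\xi$ is a fixed nonconstant variable of finite variance, $\xi'$ is an independent Bernoulli$(p)$ variable, and $np\to\infty$ arbitrarily slowly. Lemma \ref{coords} with $\tau=c/\sqrt{np}$ and $q=c'p$ gives (C2).

\medskip\noindent\emph{Signal plus noise.} Condition (C2) is preserved when an arbitrary independent i.i.d.\ sequence is added to $(x_t)$. It is also preserved when the $x_t$ are multiplied by independent positive scalars with a fixed law.

\medskip\noindent\emph{Nonlinear time series.} Let
\[
x_t=m_t+G_t\xi_t/\sqrt n,
\]
where the vector $m_t$ and the matrix $G_t$ are arbitrary $\cF_{t-1}$-measurable quantities with $s_N(G_t)\ge c$. Assume that $\xi_t$ is independent of $\cF_{t-1}$ and has i.i.d.\ coordinates with a fixed nonconstant law, for instance random signs. If $P'$ projects on the range of $G_t^*P$, then $\|PG_ty\|\ge c\|P'y\|$ for all $y$. So (C3) follows from Lemma \ref{coords}, using its first bound for large $d$ and its second for bounded $d$. Under (C1), Theorems \ref{main} and \ref{herm} thus cover linear processes, nonlinear autoregressions, and GARCH-type and regime-switching models of this form.

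\appendix
\section{Matrices}

The following inequalities are due to Rotfel'd \cite[Theorem IV.2.14]{Bha}, and to Horn and Weyl \cite[Section 3.3]{HJ}.

\begin{lemma}\label{classical}
Let $A,B$ be square matrices, and let $\lambda_i(A)$ be the eigenvalues of $A$. If $f:[0,\infty)\to[0,\infty)$ is concave and $f(0)=0$, then
\[
\sum_if(s_i(A+B))\le\sum_if(s_i(A))+\sum_if(s_i(B)).
\]
For $p>0$ we have $\sum_is_i(AB)^p\le\sum_is_i(A)^ps_i(B)^p$ and $\sum_i|\lambda_i(A)|^p\le\sum_is_i(A)^p$.
\end{lemma}

\begin{lemma}\label{perturb}
If $\Theta\ge\eta^2I$ with $\eta>0$, then
\[
\Big|\tfrac12\log\det\big((B+E)(B+E)^*+\Theta\big)-\tfrac12\log\det(BB^*+\Theta)\Big|\le\sum_i\log\big(1+s_i(E)/\eta\big).
\]
\end{lemma}

\begin{proof}
Put $R=(BB^*+\Theta)^{-1}$. The matrix $R^{1/2}(B,\Theta^{1/2})$ has orthonormal rows, and $\|R^{1/2}\|\le1/\eta$. So the $i$-th singular value of $R^{1/2}(B+E,\Theta^{1/2})$ is at most $1+s_i(E)/\eta$. This gives one inequality. Exchanging $B$ and $B+E$ gives the other.
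\end{proof}

\section{Other lemmas}

\begin{lemma}\label{lagrange}
Let $S\subset\bD$ be a $\delta$-separated set of at most $q\le\delta^{-2}$ points, and let $z_0\in S$. The Lagrange polynomial $\sum_{j<q}p_j(z/e)^j$ that equals $1$ at $z_0$ and $0$ on $S\setminus\{z_0\}$ satisfies
\[
\sum_j|p_j|\le\big(400/(\delta^2q)\big)^{q/2}.
\]
\end{lemma}

\begin{proof}
By comparing areas, the $i$-th nearest other point of $S$ is at distance at least $\delta\sqrt i/3$ from $z_0$. In the variable $z/e$, the coefficients of a factor $z-z'$ have absolute sum at most $4$. With $j=\#S-1$ we get $\sum_i|p_i|\le(12/\delta)^j/\sqrt{j!}$. This bound increases with $j$ for $j\le q$, and $q!\ge(q/e)^q$.
\end{proof}

\begin{lemma}\label{harnack}
Let $h$ be subharmonic with $|h|\le L$ on $\{|z|<2\}$, and let $0<\delta<1/4$. Then
\[
\int_\bD\Big(\sup_{|w-z|\le\delta}h(w)-h(z)\Big)d^2z\le CL\sqrt\delta.
\]
\end{lemma}

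\begin{proof}
Let $\bar h(z)$ be the average of $h$ on the disc of center $z$ and radius $\sqrt\delta$. If $|w-z|\le\delta$, then $h(w)\le\bar h(w)\le\bar h(z)+CL\sqrt\delta$. Translating $\bD$ by at most $\sqrt\delta$ changes the integral of $h$ by at most $CL\sqrt\delta$. Hence $\int_\bD(\bar h-h)\,d^2z\le CL\sqrt\delta$.
\end{proof}

\begin{lemma}\label{coords}
Let $x\in\bC^N$ have independent coordinates, let $x'$ be an independent copy, and put $w=x-x'$. Suppose that $\bP(\tau\le|w_i|\le2\tau)\ge q$ for all $i$. Then for every orthogonal projection $P$ of rank $d\ge1$ and every $y\in\bC^N$,
\[
\bP\Big(\|P(x-y)\|\le\frac{\tau\sqrt{qd}}4\Big)\le\frac{12}{\sqrt{qd}},\qquad\bP\Big(\|P(x-y)\|\le\frac\tau{3\sqrt N}\Big)\le\sqrt{1-q}.
\]
\end{lemma}

\begin{proof}
The square of the first probability is at most $\bP(\|Pw\|^2\le\tau^2qd/4)$. Let $I=\{i:\tau\le|w_i|\le2\tau\}$ and $D=\sum_{i\in I}P_{ii}$. Then $\bE D\ge qd$ and $\mathrm{Var}\,D\le\bE D$, so $\bP(D<qd/2)\le4/(qd)$.

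Multiply the coordinates $w_i$, $i\in I$, by independent random signs. This does not change the law of $w$. Condition on everything except these signs, and put $g=P\sum_{i\notin I}w_ie_i$. Then $\|Pw\|^2$ has mean
\[
E=\|g\|^2+\sum_{i\in I}|w_i|^2P_{ii}\ge\tau^2D
\]
and variance at most
\[
4\sum_{i\in I}|w_i|^2|g_i|^2+2\sum_{i,j\in I}|w_i|^2|w_j|^2|P_{ij}|^2\le16\tau^2E.
\]
By Chebyshev's inequality it is at most $E/2$ with probability at most $64/D$. Altogether $\bP(\|Pw\|^2\le\tau^2qd/4)\le132/(qd)$.

For the second bound choose $i$ with $P_{ii}\ge1/N$, and condition on the other coordinates of $x$. Two values of $x_i$ that both realize the event differ by less than $\tau$. So the square of the conditional probability is at most $1-q$.
\end{proof}

\end{document}
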